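\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb,amsmath,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\ch}{\mathcal{H}}
\newcommand{\cl}{\mathcal{L}}

\title{Lists and strongly rainbow augmenting paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be a matching of size $k$, and let each of several colors consist of disjoint $F$-augmenting paths. In a bipartite graph, if there are more than $k$ paths altogether then some augmenting path uses every color at most once. Aharoni, Berger, Chudnovsky and Zerbib conjectured that in general graphs more than $2k$ paths suffice. We prove that $O(k\log^2k)$ paths suffice. This establishes the conjecture up to a polylogarithmic factor, though not with the constant $2$. The proof contracts odd sets that are selected by linear programming duality. We also prove a ``cooperative'' generalization, in which the given paths may mix colors and may carry weights.
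\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a matching in a graph. A path is \emph{$F$-alternating} if its edges lie alternately in $F$ and outside $F$. It is \emph{augmenting} if in addition it joins two distinct vertices that $F$ does not cover. As in \cite{abkk}, we then call it an \emph{$F$-AAP}.

Consider a family $\ch=(H_1,\ldots,H_m)$ in which every $H_i$ is a set of vertex-disjoint $F$-AAPs, and write $\|\ch\|=\sum_i|H_i|$. The indices $i$ are the \emph{colors}. An $F$-AAP is \emph{strongly rainbow} if its edges outside $F$ can be given distinct colors, so that an edge given color $i$ lies on a path from $H_i$.

In bipartite graphs it is known how many paths force a strongly rainbow one. The argument goes back to Woolbright \cite{woolbright}.

\begin{theorem}\cite{akz,abcz}
If the graph is bipartite and $\|\ch\|>|F|$, then there is a strongly rainbow $F$-AAP.
\end{theorem}

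In general graphs the answer is known when each color has just one path.

\begin{theorem}\cite{abchs}\label{single}
If $|H_i|=1$ for all $i$ and $m>2|F|$, then there is a strongly rainbow $F$-AAP.
\end{theorem}

Aharoni, Briggs, Kim and Kim \cite{abkk} found a second proof of this theorem, by contracting odd cycles. They also identified the extremal families, which they named \emph{badges}. Aharoni, Berger, Chudnovsky and Zerbib proposed that the restriction to one path per color is unnecessary (see also the survey \cite{ab}).

\begin{conjecture}\cite{abcz}\label{conj}
In any graph, if $\|\ch\|>2|F|$ then there is a strongly rainbow $F$-AAP.
\end{conjecture}

Badges show that the bound cannot be lowered. The analogous statement for ordinary, non-alternating paths was proved in \cite{abcz}. For alternating paths, Theorem~\ref{single} shows that $\|\ch\|>2|F|^2$ is enough, and we know of no published subquadratic bound for arbitrary families. The closest work is that of Munh\'a Correia, Pokrovskiy and Sudakov \cite{mps}. They used alternating paths to show that $n$ matchings of size $n$ have a rainbow matching of size $n-20n^{7/8}$, for $n$ large. In that setting the unused colors carry on the order of $n^{7/4}$ paths.

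Our main result is a nearly linear bound.

\begin{theorem}\label{main}
There is an absolute constant $C$ with the following property. If $F$ is a matching of size $k\ge2$ in any graph and $\|\ch\|>Ck\log^2k$, then there is a strongly rainbow $F$-AAP.
\end{theorem}

This falls short of Conjecture~\ref{conj} by a factor of order $\log^2k$. We do not obtain the constant $2$, or any linear bound.

The conjecture was posed in order to extend Woolbright's bound $n-\sqrt n$ on rainbow matchings to all graphs. The reduction in \cite{abcz} now gives the following.

\begin{corollary}
In any graph, $n$ matchings of size $n$ have a rainbow matching of size $n-O(\sqrt n\log n)$.
\end{corollary}

To see this, let $F$ be a largest rainbow matching, of size $k$. Each of the $n-k$ unused matchings supplies $n-k$ disjoint $F$-AAPs. No $F$-AAP is strongly rainbow for this family, so $(n-k)^2=O(n\log^2n)$.

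Our proof follows the plan of \cite{abkk}: contract an odd set every vertex of which can be reached, pay for the colors spent inside it, and apply induction. In \cite{abkk} a spent color costs one path. Here it would cost all of $H_i$, which is too much. We therefore do not fix colors in advance. Each step offers a \emph{list} of $r$ edges of distinct colors, and is charged about $1/r$. An extremal fractional packing of paths tells us which set to contract. If it offers no such set, then Edmonds' description of the matching polytope provides a potential along which the required path can be grown directly.

Some of the tools are classical. Contraction of tight odd sets is from \cite{elp}, the rotation of a path is in the manner of P\'osa \cite{posa}, and Lemma~\ref{fresh} uses an Erd\H{o}s--Selfridge potential \cite{es}. Growing an augmenting path by drawing one edge at a time is an idea from the matching algorithms of \cite{gkk} and, for non-bipartite graphs, \cite{dh}.

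In the last section we prove a ``cooperative'' version of Theorem~\ref{main}, in which the given paths need not be monochromatic.

\subsection{Paths and matchings terminology}
Graphs may have parallel edges, but no loops. A path is identified with its edge set. For a function $g$ on edges or vertices, $g(A)$ denotes the sum of $g$ over the set $A$. Logarithms are natural. The set of edges with exactly one end in $X$ is $\delta(X)$.

Besides linear programming duality, we use the following theorem.

\begin{theorem}[Edmonds \cite{edmonds}]\label{edmonds}
In a graph with an even number of vertices, the convex hull of the perfect matchings consists of the vectors $x\ge0$ such that $x(\delta(\{v\}))=1$ for every vertex $v$, and $x(\delta(X))\ge1$ for every vertex set $X$ of odd cardinality.
\end{theorem}

\section{Lists}

Throughout this section and the proof of Theorem~\ref{cost} we fix the number $m\ge1$ of colors and a real number $K\ge8$.

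\begin{definition}
A \emph{board} is a graph $G$ on a vertex set $V$, whose edge set is the disjoint union of two parts. The first is a matching $F$ covering all vertices except one, the \emph{base} $b$. The second is a set $E$ of edges, each having one of the $m$ colors. Every $e\in E$ has a \emph{toll} $\gamma(e)\ge0$. Every vertex $v$ has a positive integer \emph{size} $s(v)$, and no color appears on more than $s(v)$ edges at $v$.
\end{definition}

Functions on $E$, such as $\gamma$, are taken to be zero on $F$. For $v\ne b$, the vertex matched to $v$ by $F$ is denoted by $\bar v$. A \emph{$z$-matching} is a perfect matching of $G-z$.

A \emph{list} is a nonempty subset of $E$ whose edges have distinct colors. Define a non-increasing function on $[0,\infty)$ by
\[
\varphi(r)=\begin{cases}1&\text{if } r<K,\\ 8/r&\text{if } r\ge K.\end{cases}
\]

\begin{definition}
The \emph{game for $z$} is played by Builder and Dealer. In each round Builder names a list $L$ and pays the \emph{fee} $\varphi(|L|)$. Dealer then \emph{deals} an edge of $L$, of his choice. After finitely many rounds Builder must present a $z$-matching $N$ all of whose colored edges have been dealt, and she pays $\gamma(N)$. The \emph{cost} of a strategy for Builder is her largest possible total payment.

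For a family $\cl$ of lists, $\psi_\cl(z)$ is the least cost of a strategy that names only lists from $\cl$, if there is such a strategy of cost below $1$. Otherwise $\psi_\cl(z)=1$.
\end{definition}

There are only finitely many strategies of cost below $1$, so the least cost is attained. Note that $\psi_\cl(b)=0$, since Builder can present $F$ at once.

The following lemma explains the choice of fees.

\begin{lemma}\label{fresh}
Suppose that $|\cl|\le M$, where $M\ge2$, and that $K\ge11\log M$. If $\psi_\cl(z)<1$, then there is a $z$-matching $N$ with $\gamma(N)<1$ whose colored edges have distinct colors.
\end{lemma}

\begin{proof}
Fix a strategy of cost below $1$. It never names a list of size less than $K$, so we may delete such lists from $\cl$. We show that Dealer can always deal an edge of a \emph{fresh} color, meaning one not dealt before.

At any moment, let $\tau$ be the sum of $1/|L|$ over the lists named so far. Then $\tau<1/8$. Let $d(L)$ be the number of edges in $L$ whose color is not fresh, and put
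\[
\Phi=\sum_{L\in\cl}2^{\,d(L)-|L|/2}\,e^{2|L|(1/8-\tau)}.
\]
Initially $\Phi\le M(e^{1/4}/\sqrt2)^K<1$.

Suppose that $\Phi<1$ and that Builder names $L_0$. Then $d(L_0)<|L_0|/2$. Let Dealer pick uniformly at random an edge of $L_0$ with a fresh color. This color appears in a given list $L$ with probability at most $2|L|/|L_0|$. So in expectation $2^{d(L)}$ grows by a factor of at most $e^{2|L|/|L_0|}$, which is cancelled by the increase of $\tau$. Hence some fresh choice keeps $\Phi<1$. The matching that Builder finally presents is as required.
\end{proof}

The given augmenting paths will enter the argument as a flow.

\begin{definition}
A \emph{flow} $f$ assigns a weight $f(N)\ge0$ to every $z$-matching $N$, for all $z\in V$, so that the \emph{load} $f(e)=\sum_{N\ni e}f(N)$ of each $e\in E$ is at most $1$. We write $f_z$ for the total weight of the $z$-matchings, and $\gamma(f)=\sum_{e\in E}\gamma(e)f(e)$. The \emph{support} of $f$ consists of the matchings of positive weight.
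\end{definition}

Put
\[
\mu(r)=2\varphi(r/2),\qquad p(r)=\int_0^r\mu(t)\,dt,\qquad \Lambda=8K+64\log m.
\]
The function $p$ is strictly increasing, and $p(r)\le\Lambda/2$ for $r\le m$. Since $\mu$ is non-increasing,
\begin{equation}\label{concave}
p(r')\le p(r)+\mu(r)(r'-r)\qquad\text{for all }r,r'\ge0.
\end{equation}

\begin{definition}
A \emph{sorting} of a board partitions, for each vertex $v$, the colored edges at $v$ into lists. For such a list $g$ at $v$ and a vertex $a$, let $g_{-a}$ be the set of edges in $g$ whose other end is not $a$. Given a flow $f$, let $f(g)$ be the total load on $g$, and put
\[
\pi(g)=p(f(g))+\min_{a\in V}p(f(g_{-a})).
\]
The \emph{penalty} $\Pi(f)$ is the minimum, over all sortings, of the sum of $\pi(g)$ over all vertices and all lists at them.
\end{definition}

The penalty is a continuous, non-decreasing function of the loads, and $\Pi(0)=0$. A list has at most $m$ edges, so $\pi(g)\le\Lambda$. This gives:

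\begin{observation}\label{obs}
If no color appears more than $r$ times at a vertex, then the colored edges at that vertex can be sorted into at most $r$ lists, which contribute at most $\Lambda r$. In particular, $\Pi(f)\le\Lambda s(V)$.
\end{observation}

Contractions will create new lists, and we need to count them. Call $X\subseteq V$ \emph{proper} if $|X|$ is odd and $3\le|X|\le|V|-2$. Let $V/X$ be obtained from $V$ by replacing $X$ with one element of size $s(X)$, and put
\[
c(X)=\min\Bigl\{s(V\setminus X),\ s(X)-\max_{v\in X}s(v)\Bigr\}.
\]
Define $\beta(V)=0$ if $|V|\le3$, and otherwise
\[
\beta(V)=\max_{X\text{ proper}}\bigl(c(X)+\beta(X)+\beta(V/X)\bigr).
\]

\begin{lemma}\label{beta}
$\beta(V)\le2s(V)(1+\log s(V))$.
\end{lemma}

\begin{proof}
Unfold the recursion, and regard every set chosen in it as a subset of the original $V$. This yields a family of distinct sets, any two of which are nested or disjoint. Each member $X$ has a value $c(X)\le s(X)$, computed at the step where $X$ is chosen, and $\beta(V)$ is the sum of these values.

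We claim that if $Y\subsetneq X$ are members, then
\begin{equation}\label{gap}
\min\{c(X),c(Y)\}\le s(X\setminus Y).
\end{equation}
Follow the recursion as long as $X$ and $Y$ belong to the same branch, and let $Z$ be the set chosen at the first step where they do not. If $Z=X$, then $Y$ is chosen in a ground set contained in $X$, so $c(Y)\le s(X\setminus Y)$. Otherwise $Y\subseteq Z\subsetneq X$. Then $Z$ lies within a single element when $X$ is chosen, so $c(X)\le s(X)-s(Z)$. This proves \eqref{gap}.

Fix an integer $\theta\ge1$, and call a member \emph{large} if its value is at least $\theta$. We show by induction that a large set $X$ contains at most $2s(X)/\theta-1$ large sets, itself included. Consider the maximal large sets strictly inside $X$. If there are none, use $s(X)\ge\theta$. If there is exactly one, use \eqref{gap}. If there are at least two, add up their bounds.

It follows that there are at most $2s(V)/\theta$ large sets. Summing over $1\le\theta\le s(V)$ proves the lemma.
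\end{proof}

\section{Lists and alternating paths}

Theorem~\ref{main} will follow from the next result. It says that, on average over a flow, Builder pays little more than the tolls.

\begin{theorem}\label{cost}
Let $f^0$ be a flow on a board with $n$ vertices. Then there is a family $\cl$ of at most $n^4$ lists such that
\[
\sum_{z\in V}f^0_z\,\psi_\cl(z)\le\gamma(f^0)+\Pi(f^0)+2\Lambda\beta(V).
\]
\end{theorem}

\begin{proof}
We use induction on $n$. The induction hypothesis will be needed only when $V$ has a proper subset, so the argument also covers the initial cases $n=1,3$. The steps are as follows.
\begin{enumerate}[(i)]
\item We replace $f^0$ by a flow $f$ that is extremal for the desired inequality.
\item If some proper set is tight for $f$, we apply induction to this set and to the board obtained by contracting it.
\item If no set is tight, duality gives a potential on the vertices.
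\item Following this potential, Builder plays for one vertex more cheaply than the extremality of $f$ allows.
\end{enumerate}

Since $\psi_\cl(b)=0$, and removing weight cannot increase the right-hand side, we may assume that $f^0_b=0$.

For each $z$, let $\psi_0(z)$ be the minimum of $\psi_\cl(z)$ over families of at most $n^2$ lists. Choose one minimizing family for each $z$, and let $\cl_0$ be their union. Then $|\cl_0|\le n^3$ and $\psi_{\cl_0}\le\psi_0$.

Let $Q$ be the polytope of all flows $f$ such that $f_z\le f^0_z$ for every $z$. Choose $f\in Q$ maximizing
\[
J(f)=\sum_zf_z\psi_0(z)-\gamma(f)-\Pi(f).
\]
If $f=0$ then $J(f^0)\le0$, and $\cl_0$ is the required family. So assume that $f\ne0$.

A matching \emph{fills} an odd set $X$ if it has $(|X|-1)/2$ edges inside $X$. A proper set is \emph{tight} if it is filled by $F$ and by every matching in the support of $f$.

\medskip
\noindent{\bf Case I.} There is a tight set $X$.

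\begin{claim}\label{split}
There is a family $\cl'$ of at most $n^4-n^3$ lists such that
\[
\sum_zf_z\psi_{\cl'}(z)\le\gamma(f)+\Pi(f)+2\Lambda\beta(V).
\]
\end{claim}

\begin{proof}
The subgraph induced on $X$ is a board, the \emph{inner} board. Its base is the vertex that $F$ does not match inside $X$. For $N$ in the support of $f$, let $u(N)$ be the vertex of $X$ that $N$ does not match inside $X$. The part of $N$ inside $X$ is a $u(N)$-matching of the inner board. These parts, with the weights $f(N)$, form a flow $f^1$. By induction there is a family $\cl_1$ of at most $|X|^4$ lists whose cost function $\psi_1$ on the inner board satisfies
\begin{equation}\label{inner}
\sum_Nf(N)\psi_1(u(N))\le\gamma(f^1)+\Pi(f^1)+2\Lambda\beta(X).
\end{equation}

Form the \emph{outer} board by deleting the edges inside $X$ and contracting $X$ to a vertex $x$ of size $s(X)$. Write $\tilde z$ for the image of a vertex $z$. The base of this board is $\tilde b$. A colored edge $e$ that leaves $X$ at the vertex $u\in X$ receives the toll $\gamma_2(e)=\gamma(e)+\psi_1(u)$. The other tolls are unchanged.

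Since $X$ is tight, a $z$-matching in the support of $f$ becomes a $\tilde z$-matching of the outer board. So $f$ induces a flow $f^2$ there. By induction there is a family $\cl_2$ of at most $(n-|X|+1)^4$ lists whose cost function $\psi_2$ on the outer board satisfies
\begin{equation}\label{outer}
\sum_zf_z\psi_2(\tilde z)\le\gamma_2(f^2)+\Pi(f^2)+2\Lambda\beta(V/X).
\end{equation}

Let $\cl'=\cl_1\cup\cl_2$. As $n\ge5$, we have $|\cl'|\le3^4+(n-2)^4\le n^4-n^3$. We claim that
\begin{equation}\label{compose}
\psi_{\cl'}(z)\le
\begin{cases}
\psi_2(x)+\psi_1(z)&\text{if }z\in X,\\
\psi_2(z)&\text{if }z\notin X.
\end{cases}
\end{equation}
We may assume that the right-hand side is below $1$. Builder first plays for $\tilde z$ on the outer board, and obtains a matching $N_2$. If $z\in X$ put $u=z$. Otherwise let $u\in X$ be the end of the edge of $N_2$ at $x$. In the latter case $\psi_1(u)$ has been included in the toll of that edge, or else the edge belongs to $F$ and $\psi_1(u)=0$. In all cases $\psi_1(u)<1$, so Builder can now play for $u$ on the inner board. The two matchings together form a $z$-matching, and \eqref{compose} follows.

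The same description of the tolls gives
\[
\gamma_2(f^2)+\sum_{z\in X}f_z\psi_1(z)=\gamma(f)-\gamma(f^1)+\sum_Nf(N)\psi_1(u(N)).
\]
Combining this with \eqref{inner}, \eqref{outer} and \eqref{compose}, we get
\[
\sum_zf_z\psi_{\cl'}(z)\le\gamma(f)+\Pi(f^1)+\Pi(f^2)+2\Lambda\bigl(\beta(X)+\beta(V/X)\bigr).
\]
By the definition of $\beta$, it remains to show that
\begin{equation}\label{pen}
\Pi(f^1)+\Pi(f^2)\le\Pi(f)+2\Lambda c(X).
\end{equation}

Take a sorting that attains $\Pi(f)$. The value $\pi(g)$ does not increase when edges are removed from $g$, or when other ends of its edges are identified. The vertices outside $X$ keep their lists. For the lists at the vertices of $X$ we have two options.

The first option is to restrict these lists to the inner board, and to sort the edges at $x$ anew. A color appears at most $s(V\setminus X)$ times at $x$, so by Observation~\ref{obs} this adds at most $\Lambda s(V\setminus X)$.

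The second option is to restrict these lists to $\delta(X)$, use them as the lists at $x$, and sort the inner board anew. Let $v^*\in X$ have the largest size. In the inner board a color appears at most $s(X)-s(v^*)$ times at $v^*$, and at most $s(v)$ times at any other vertex $v$. So this adds at most $2\Lambda(s(X)-s(v^*))$.

The better of the two options gives \eqref{pen}.
\end{proof}

Let $\cl=\cl_0\cup\cl'$. By Claim~\ref{split}, and since $f_z\le f^0_z$,
\begin{align*}
\sum_zf^0_z\psi_\cl(z)
&\le\sum_z(f^0_z-f_z)\psi_0(z)+\gamma(f)+\Pi(f)+2\Lambda\beta(V)\\
&=\sum_zf^0_z\psi_0(z)-J(f)+2\Lambda\beta(V).
\end{align*}
As $J(f)\ge J(f^0)$, the theorem follows in this case.

\medskip
\noindent{\bf Case II.} There is no tight set.

We shall reach a contradiction. Let $E^+$ be the set of colored edges with positive load. Fix a sorting that attains $\Pi(f)$. For each of its lists $g$, fix a vertex $a(g)$ that attains the minimum in $\pi(g)$. If $e$ belongs to the list $g$ at its end $v$, put
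\[
\lambda_v(e)=
\begin{cases}
\mu(f(g))+\mu(f(g_{-a(g)}))&\text{if }e\in g_{-a(g)},\\
\mu(f(g))&\text{otherwise.}
\end{cases}
\]
For a colored edge $e$ with ends $u,v$, let $\lambda(e)=\lambda_u(e)+\lambda_v(e)>0$.

\begin{claim}\label{potential}
There are functions $\ell\ge\gamma+\lambda$ on $E$ and $y$ on $V$ such that:
\begin{enumerate}[(a)]
\item $y(\bar v)=-y(v)$ for every $v\ne b$;
\item $y(u)+y(v)=\ell(e)$ for every $e\in E^+$ with ends $u,v$;
\item $y(b)-y(z)\le\psi_0(z)$ whenever $f_z>0$.
\end{enumerate}
\end{claim}

\begin{proof}
By \eqref{concave}, every flow $f'$ satisfies
\[
\Pi(f')\le\Pi(f)+\sum_{e\in E}\lambda(e)\bigl(f'(e)-f(e)\bigr).
\]
Since $f$ maximizes $J$ over $Q$, it therefore also maximizes over $Q$ the linear function
\[
f'\mapsto\sum_zf'_z\psi_0(z)-\sum_{e\in E}(\gamma(e)+\lambda(e))f'(e).
\]
Let $\xi(e)\ge0$ and $\xi(z)\ge0$ be optimal dual multipliers for the constraints $f'(e)\le1$ and $f'_z\le f^0_z$. Put $\ell=\gamma+\lambda+\xi$ on $E$, and $\rho(z)=\psi_0(z)-\xi(z)$. Then $\ell(N)\ge\rho(z)$ for every $z$-matching $N$, with equality on the support of $f$.

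Add a new vertex $o$. Join it to $b$ by an edge of length $0$, and to each $z\ne b$ by an edge of length $-\rho(z)$. The colored edges have length $\ell$, and the edges of $F$ have length $0$. Every perfect matching of the new graph has nonnegative length. The length is zero for $F\cup\{ob\}$, and for $N\cup\{oz\}$ whenever $N$ is a $z$-matching in the support of $f$. So all of these are shortest perfect matchings.

Now minimize the length over the polytope of Theorem~\ref{edmonds}. An odd set and its complement give the same inequality, so besides the degree equations we need only the inequalities for proper sets $X\subseteq V$. Take an optimal dual solution, with variables $y(v)$ for the vertices and $\zeta_X\ge0$ for the proper sets. If $\zeta_X>0$, then by complementary slackness every shortest perfect matching has exactly one edge in $\delta(X)$. This makes $X$ tight, contrary to our assumption.

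Hence all $\zeta_X$ vanish. By complementary slackness again, every edge $uv$ of a shortest perfect matching has length $y(u)+y(v)$. This gives (a) and (b). For $f_z>0$, the edges $ob$ and $oz$ give $y(b)-y(z)=\rho(z)\le\psi_0(z)$.
\end{proof}

\begin{claim}\label{degree}
Suppose that $n\ge5$, and let $u\ne b$.
\begin{enumerate}[(a)]
\item Some edge of $E^+$ contains $u$.
\item If $f_u=0$, then the edges of $E^+$ at $u$ do not all have the same other end.
\end{enumerate}
\end{claim}

\begin{proof}
If (a) fails, then every matching in the support either misses $u$ or contains the $F$-edge $u\bar u$. In both cases it fills $V\setminus\{u,\bar u\}$. So does $F$, and thus this set is tight.

Suppose that $f_u=0$ and that all edges of $E^+$ at $u$ go to $a$. By Claim~\ref{potential}(a) and (b), $a\ne\bar u$. Every matching in the support, and also $F$, matches $u$ to $a$ or to $\bar u$. Thus the triple $\{a,u,\bar u\}$ is tight.
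\end{proof}

Among the vertices with $f_z>0$, choose $z$ with $y(z)$ as large as possible. We describe a strategy for Builder in the game for $z$.

She maintains a sequence $v_0=z,v_1,\ldots,v_j$, starting with $j=0$, such that
\[
P=v_0\bar v_0v_1\bar v_1\ldots\bar v_{j-1}v_j
\]
is an $F$-alternating path whose edges $\bar v_{i-1}v_i$ are dealt edges from $E^+$. By Claim~\ref{potential},
\begin{equation}\label{rise}
y(v_i)=y(v_{i-1})+\ell(\bar v_{i-1}v_i)>y(v_{i-1}).
\end{equation}
If $v_j=b$, she stops and presents the $z$-matching $N=F\triangle P$.

Otherwise she plays a round in which $u=\bar v_j$ is the \emph{active} vertex. Call an index $i\le j$ \emph{dangerous} if $y(\bar v_i)>y(v_j)$. By \eqref{rise}, the dangerous indices form an initial segment. There are two kinds of rounds.

\begin{itemize}
\item If $y(v_j)<0$, or if no index is dangerous, the round is \emph{free}. Builder names $g\cap E^+$, where $g$ is a fixed list at $u$ with the largest load.
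\item Otherwise the round is \emph{guarded}. Let $i$ be the largest dangerous index, and let $a=\bar v_i$. Builder names $g_{-a}\cap E^+$, where $g$ is a list at $u$, depending only on $u$ and $a$, for which this set is nonempty.
\end{itemize}

Let $uw$ be the edge dealt. Then $y(w)>y(v_j)$, so $w$ is none of $v_0,\ldots,v_j$. If $w$ is not on $P$, Builder appends it to the sequence. Otherwise $w=\bar v_h$ for some $h<j$. She then \emph{rotates}, replacing the sequence by
\[
v_0,\ldots,v_h,\ \bar v_j,\ \bar v_{j-1},\ldots,\bar v_{h+1}.
\]
The new sequence has the required form. Its path uses the edge just dealt, and it uses all colored edges of the old path except $\bar v_hv_{h+1}$, which is \emph{discarded}.

\begin{claim}\label{walk}
The strategy is well defined and ends at $b$. Every vertex is active at most once. An edge dealt in a guarded round is never discarded afterwards.
\end{claim}

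\begin{proof}
If $n=3$, then $\bar z$ lies on an edge of $E^+$, because $f_z>0$. The first round is free and reaches $b$. So let $n\ge5$.

A free round is possible by Claim~\ref{degree}(a). In a guarded round we have
\[
y(u)=-y(v_j)>y(v_i)\ge y(z).
\]
By the choice of $z$ it follows that $f_u=0$, and Claim~\ref{degree}(b) supplies the list.

Consider a rotation. The index $h$ is dangerous, and we claim that so is $h+1$. If the round is free, then $y(v_j)<0$, and all indices up to $j$ are dangerous. If it is guarded, then $w\ne\bar v_i$, and so $h<i$. In both cases $y(\bar v_{h+1})>y(v_j)$.

Thus the value of $y$ at the last term of the sequence increases strictly in every round, with or without a rotation. Hence no vertex is active twice, and the play ends, necessarily at $b$.

Finally, since $h$ and $h+1$ are dangerous, both ends of the discarded edge have $|y|>y(v_j)$. An edge dealt in an earlier guarded round, with active vertex $u'$, has an end with $|y(u')|=y(\bar u')<y(v_j)$. So these edges are different.
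\end{proof}

Rotations keep all the $F$-edges met so far, and they keep $z$ as the first vertex. So every active vertex $u$ lies on the final path and differs from $z$. Hence it lies on a colored edge $e_u$ of the final matching $N$.

\begin{claim}\label{fees}
The fee paid when $u$ is active is at most $\lambda_u(e_u)/2$.
\end{claim}

\begin{proof}
Loads are at most $1$, so $|A\cap E^+|\ge f(A)$ for every $A\subseteq E$.

In a free round the fee is therefore at most $\varphi(f(g))$. The edge $e_u$ belongs to a list $g'$ at $u$ with $f(g')\le f(g)$. Hence $\lambda_u(e_u)\ge\mu(f(g'))\ge2\varphi(f(g))$.

In a guarded round the fee is at most $\varphi(f(g_{-a}))$. By Claim~\ref{walk}, $e_u$ is the edge dealt in this round, so $e_u\in g_{-a}$. If $a=a(g)$, then
\[
\lambda_u(e_u)\ge\mu(f(g_{-a}))\ge2\varphi(f(g_{-a})).
\]
If $a\ne a(g)$, then the edges of $g$ going to $a$ carry no more load than those going to $a(g)$. So $f(g_{-a})\ge f(g)/2$, and
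\[
\lambda_u(e_u)\ge\mu(f(g))=2\varphi(f(g)/2)\ge2\varphi(f(g_{-a})).\qedhere
\]
\end{proof}

By Claims~\ref{walk} and~\ref{fees}, equation \eqref{rise} and Claim~\ref{potential}(c), in every play Builder pays at most
\[
\gamma(N)+\tfrac12\lambda(N)<\ell(N)=y(b)-y(z)\le\psi_0(z).
\]
There are finitely many plays, so the strategy costs less than $\psi_0(z)\le1$. The list named in a round is determined by $u$, or by the pair $(u,a)$. So the strategy uses at most $n^2$ lists. This contradicts the definition of $\psi_0(z)$, and Theorem~\ref{cost} is proved.
\end{proof}

\subsection{The proof of Theorem~\ref{main}}\label{deduce}

Suppose that there is no strongly rainbow $F$-AAP, and let $q=\|\ch\|\ge1$. Then no path in the family is a single edge. Discard the empty sets $H_i$. By Theorem~\ref{single}, $m\le2k$.

Let $U$ be the set of vertices covered by $F$. Split the other vertices at random into two sets $S_1,S_2$. Each path has one end in each set with probability $1/2$. So we can fix a split for which this holds for $q'\ge q/2$ of the paths. Keep only these paths.

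We build a board on $V=U\cup\{b,t,t'\}$. The base $b$ is obtained by identifying the vertices of $S_1$, and $t$ by identifying those of $S_2$. The vertex $t'$ is new, and the matching of the board is $F\cup\{tt'\}$. Each retained path from $H_i$ contributes its own copies of its edges outside $F$, with color $i$ and toll $0$.

Each color appears at most once at a vertex of $U$, and every colored edge meets $U$. So we may take $s(b)=s(t)=2k$, and $s(v)=1$ for all other $v$. Then $n=|V|=2k+3$ and $s(V)=6k+1$. Put $K=44\log n$.

For each retained path $P$, the set $F\triangle P$ is a $t'$-matching. Giving each of these weight $1$ defines a flow. By Theorem~\ref{cost}, Observation~\ref{obs} and Lemma~\ref{beta}, some family $\cl$ of at most $n^4$ lists satisfies
\begin{equation}\label{final}
q'\,\psi_\cl(t')\le\Lambda s(V)\bigl(5+4\log s(V)\bigr).
\end{equation}

Suppose that $\psi_\cl(t')<1$. By Lemma~\ref{fresh} there is a $t'$-matching $N$ whose colored edges have distinct colors. Then $N\triangle F$ contains an alternating path from $b$ to $t$. In the original graph this is a strongly rainbow $F$-AAP from $S_1$ to $S_2$, a contradiction.

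Hence $\psi_\cl(t')=1$. Since $\Lambda=O(\log k)$, inequality \eqref{final} gives $q=O(k\log^2k)$. \qed

\section{A cooperative generalization}

In Theorem~\ref{main} every color provides augmenting paths on its own. The proof never used this. It is enough that the colors provide many paths together, and that no color is crowded at a vertex. The tolls also let us control the weight of the resulting path. Weighted rainbow paths in directed networks were studied in \cite{ab}.

Suppose that every edge outside $F$ has one color and a nonnegative weight. The weight of a path is the total weight of its edges outside $F$. A path is \emph{rainbow} if these edges have distinct colors.

\begin{theorem}\label{coop}
There is an absolute constant $C'$ with the following property. Let $|F|=k\ge2$, let $d\ge1$ be an integer, and let $W>0$ and $0<\varepsilon\le1$. Suppose that no color appears more than $d$ times at a vertex covered by $F$. Suppose also that there are more than
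\[
C'\,\frac{dk}{\varepsilon}\,\log^2\frac{dk}{\varepsilon}
\]
$F$-AAPs of weight at most $W$, no two of which share an edge outside $F$. Then there is a rainbow $F$-AAP of weight less than $(1+\varepsilon)W$.
\end{theorem}

\begin{proof}
Let $q$ be the number of given paths, and suppose that the conclusion fails. Then none of them is a single edge. Delete the colored edges that lie on none of them, so that $m\le q(k+1)$ colors remain.

Build the board and the flow as in Section~\ref{deduce}, with two changes. All sizes are multiplied by $d$, and the toll of an edge is its weight divided by $(1+\varepsilon)W$. The total toll of the flow is at most $q'/(1+\varepsilon)\le q'(1-\varepsilon/2)$. So in place of \eqref{final} we get
\[
q'\,\psi_\cl(t')\le q'(1-\varepsilon/2)+\Lambda s(V)\bigl(5+4\log s(V)\bigr).
\]

If $\psi_\cl(t')<1$, then Lemma~\ref{fresh} gives a $t'$-matching $N$ with distinct colors and $\gamma(N)<1$. The $b$--$t$ path in $N\triangle F$ is then rainbow and has weight less than $(1+\varepsilon)W$, contrary to our assumption.

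Hence $\psi_\cl(t')=1$. Put $A=dk/\varepsilon$. We have $s(V)=O(dk)$ and $\Lambda=O(\log(kq))$, so $q=O(A\log A\,\log(Aq))$. This forces $\log q=O(\log A)$, and thus $q=O(A\log^2A)$.
\end{proof}

The next example shows that the dependence on $d$ and $k$ is optimal up to the logarithmic factor.

\begin{example}
Let $F=\{a_1b_1,\ldots,a_kb_k\}$, and add two vertices $x,x'$. For each $i$, join $x$ to $a_i$ and $b_i$ to $x'$, each by $d$ parallel edges of color $i$. There are $dk$ augmenting paths, no two of which share an edge outside $F$. Every augmenting path uses one color twice.
\end{example}

\begin{remark}
The two logarithms in Theorem~\ref{main} have separate sources. One is the bound $\Lambda$ on the penalty of a list, which pays for Dealer's freedom of choice and for the union bound in Lemma~\ref{fresh}. The other comes from Lemma~\ref{beta}, and is present because one color may appear many times at a contracted vertex. We do not know how to remove either of them, and Conjecture~\ref{conj} in its exact form remains open.
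\end{remark}

\end{document}
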